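\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}

\title[Equivalent thickened ribbons with one block]{A short proof of the classification of equivalent thickened ribbons with one block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skew diagrams with the same skew Schur function are called equivalent. Jin and Li determined the equivalence class of every connected skew diagram whose only maximal block has shape $2\times m$ or $m\times 2$. The class has one, two or four elements, in agreement with a conjecture of McNamara and van Willigenburg.

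We give a short proof of their theorem. The skew Schur function is a $2\times 2$ determinant built from a single ribbon, two steps of which may be chosen freely. A suitable choice controls the cancellations in the determinant and reduces the classification to one elementary statement about ribbons with a periodic difference.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Littlewood--Richardson coefficients $c^{\lambda}_{\mu\nu}$ govern the multiplication of Schur functions, of polynomial characters of $GL_n$, and of Schubert classes on Grassmannians \cite{Fulton,Stanley}. They are also the coefficients in the expansion
\[
s_{\lambda/\mu}=\sum_{\nu}c^{\lambda}_{\mu\nu}s_{\nu},
\]
so one coincidence between skew Schur functions yields a whole family of equalities among them. This is a principal reason for studying the following relation.

\begin{definition}[\cite{BTvW,MvW,RSvW}]
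For skew diagrams $\F$ and $\E$, write $\F\sim\E$ when $s_{\F}=s_{\E}$, and call the diagrams \emph{equivalent}. Let $[\F]$ be the set of diagrams equivalent to $\F$.
\end{definition}

The basic example is $\F\sim\F^*$, where $\F^*$ is the rotation of $\F$ through $180$ degrees. Billera, Thomas and van Willigenburg \cite{BTvW} showed that all equivalences between ribbons come from factoring a ribbon and rotating some of the factors. Reiner, Shaw and van Willigenburg \cite{RSvW} found equivalences beyond ribbons. McNamara and van Willigenburg \cite{MvW} unified these by means of a composition $\circ_{\W}$, and conjectured that rotating factors with respect to such compositions accounts for all equivalences \cite[Conjecture 5.7]{MvW}. Following work of Yeats \cite{Yeats}, the sufficiency of their conditions was proved by Olson-Harris \cite{OH}.

Call a rectangular subdiagram with at least two rows and two columns a \emph{block}. Jin and Li proved the necessity for the following family of thickened ribbons.

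\begin{theorem}[Jin and Li \cite{JL}]\label{T:main}
Let $m\ge 2$, and let $\F$ be a connected skew diagram with exactly one inclusion-maximal block, of shape $2\times m$ or $m\times 2$. If $\F$ has a nontrivial factorization $\F=\cS\circ_{\W}\T$, with ribbons $\cS,\T$ and $\W\in\{(m-1),1^{m-1}\}$, fix any one. Otherwise put $(\cS,\W,\T)=(1,\varnothing,\F)$. Then
\[
[\F]=\bigl\{\cS'\circ_{\W}\T' : \cS'\in\{\cS,\cS^*\},\ \T'\in\{\T,\T^*\}\bigr\}.
\]
This class has $2^{\kappa}$ elements, where $\kappa$ counts how many of the conditions $\cS\ne\cS^*$ and $\T\ne\T^*$ hold. In particular, $\kappa$ does not depend on the nontrivial factorization chosen.
\end{theorem}

The factorizations are described in Section~\ref{S:comp}. The only earlier proof that we know is the one in \cite{JL}. It treats diagrams with equal and unequal halves by separate arguments. In each it sorts positions into several families, and then follows the cancellations in the Jacobi--Trudi expansion through a long case analysis.

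Our contribution is a short proof of Theorem~\ref{T:main}. We encode $\F$ by a binary word, its \emph{spine}, in which two letters are free. Given two equivalent diagrams, unique factorization modulo $h_{m-1}$ matches their halves, whether or not the halves have equal size. The free letters can then be chosen so that the difference of the two spines is periodic, with no exceptional positions. Finally a single statement about ribbons, Proposition~\ref{P:rigid}, is applied to the spines and then to their halves.

Several ingredients come from earlier work. Our determinant is a case of the Hamel--Goulden formula \cite{HG}, and the irreducibility argument is modelled on \cite[Section 6]{RSvW}. Lemma~\ref{L:triple} condenses into one equation the tests on triples of \cite[Section 5]{BTvW}, which are also central in \cite{JL}. The three reflections in \eqref{E:refl} and the period they generate appear in \cite[Section 4]{JL}, and both \cite{BTvW} and \cite{JL} play periodicity against antisymmetry. What is new is the use of the free letters, the uniform reduction to Proposition~\ref{P:rigid}, and the proof of that proposition. We assume no result of \cite{BTvW} or \cite{JL}. Beyond textbook facts, we quote only the invariance of rectangle counts from \cite{RSvW}, to see that the family in Theorem~\ref{T:main} is closed under equivalence.

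Sections~\ref{S:back} and~\ref{S:comp} express skew Schur functions and compositions in terms of spines, and prove sufficiency. Section~\ref{S:rigid} contains the statement about ribbons, and Section~\ref{S:nec} deduces necessity. Section~\ref{S:final} comments on the scope of the method.

\section{Background and preliminaries}\label{S:back}

We refer to \cite[Chapter 7]{Stanley} for symmetric functions. Diagrams are drawn in English notation and taken up to translation. For integers $i<j$, the interval $(i,j)$ is the set of integers strictly between $i$ and $j$. A function on an interval has \emph{period} $t$ if it takes equal values at $i$ and $i+t$ whenever both lie in the interval. We need an easy case of the theorem of Fine and Wilf \cite{FW}.

\begin{lemma}\label{L:FW}
If $N>a+b$, a function on $(0,N)$ with periods $a$ and $b$ has period $\gcd(a,b)$.
\end{lemma}

\begin{proof}
On $\{1,\dots,a+b\}$, addition of $a$ modulo $a+b$ sends $i$ to $i+a$ or $i-b$, so it preserves the function. Its orbits are the residue classes modulo $\gcd(a,b)$. The period $a$ extends the conclusion to all of $(0,N)$.
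\end{proof}

\subsection{Ribbons}
A \emph{ribbon} is a connected skew diagram without blocks. Number its boxes $1,\dots,L$ from southwest to northeast. We identify the ribbon with the function $f:(0,L)\to\{0,1\}$ for which $f(i)=1$ exactly when box $i+1$ lies above box $i$. For any function $\phi$ on $(0,L)$ put $\phi^*(i)=\phi(L-i)$. Then $f^*$ is the rotated ribbon.

Put $x_i=-h_i$ for $i\ge1$. These elements are algebraically independent, and the \emph{length} of a monomial in them is its number of factors. For $0\le i<j\le L$ define
\[
R_f[i,j]=\sum_{\ell\ge1}\ \sum_{i=i_0<i_1<\dots<i_\ell=j} f(i_1)\cdots f(i_{\ell-1})\,x_{i_1-i_0}x_{i_2-i_1}\cdots x_{i_\ell-i_{\ell-1}},
\]
and let $R_f=R_f[0,L]$. Up to sign, this is MacMahon's expansion of the ribbon Schur function. Clearly $R_{f^*}=R_f$. Sorting terms by length gives $R_f=x_L+Q_f+C_f+\cdots$, where
\begin{equation}\label{E:QC}
Q_f=\sum_{0<i<L}f(i)\,x_ix_{L-i},\qquad
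C_f=\sum_{\substack{i+j+l=L\\ i,j,l>0}}f(i)f^*(l)\,x_ix_jx_l .
\end{equation}

\subsection{Thickened ribbons with one block}
From now on $w=m-1\ge1$. A \emph{one-block diagram} is a connected skew diagram whose only maximal block has shape $2\times m$.

\begin{lemma}\label{L:closed}
A skew diagram equivalent to a one-block diagram is a one-block diagram.
\end{lemma}

\begin{proof}
For all $k,l\ge1$, equivalent diagrams contain the same number $n_{kl}$ of $k\times l$ rectangles \cite[Section 8]{RSvW}. A skew diagram has $n_{11}-n_{12}$ nonempty rows and $n_{21}-n_{22}$ pairs of consecutive rows that share a column. The difference of these numbers is its number of components, so the diagram in question is connected. It contains a $2\times m$ rectangle, and this rectangle accounts for all of its $n_{22}=m-1$ squares of side two. Hence every block lies in this rectangle.
\end{proof}

In the notation of \cite{JL}, a one-block diagram is $\F=\alpha\boxdot\beta$. Here the ribbon $\beta$ is placed above the ribbon $\alpha$ so that the two adjacent rows share $m$ columns. Put
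\[
a=|\alpha|-w\ge1,\qquad b=|\beta|-w\ge1,\qquad N=a+b+w.
\]
Number the diagonals of $\F$ by $1,\dots,N$ from southwest to northeast. Diagonals $a+1,\dots,a+w$ contain two boxes each and the others contain one. Identifying the last $w$ boxes of $\alpha$ with the first $w$ boxes of $\beta$ gives a ribbon $f_0$ of size $N$ that vanishes on $\{a,\dots,a+w\}$.

\begin{definition}
A \emph{spine} of $\F$ is a ribbon $f$ of size $N$ that agrees with $f_0$ outside $\{a,a+w\}$. We write $\F=\D(a,b;f)$ and call $f(a)$ and $f(a+w)$ the \emph{free letters}. The \emph{halves} of $f$ are the ribbons $\alpha_f$ and $\beta_f$ formed by its first $a+w$ and its last $b+w$ boxes:
\[
\alpha_f(i)=f(i)\quad(0<i<a+w),\qquad \beta_f(j)=f(a+j)\quad(0<j<b+w).
\]
\end{definition}

Thus $\F$ has four spines. The diagram $\D(a,b;f)$ is defined for every ribbon $f$ of size $N$ that vanishes on $(a,a+w)$. Its first $a$ diagonals reproduce the first $a$ boxes of $f$, and its last $b$ diagonals reproduce the last $b$ boxes of $f$. Moreover $\D(a,b;f)^*=\D(b,a;f^*)$.

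\subsection{Schur functions of one-block diagrams}
The following formula is a Hamel--Goulden determinant \cite{HG}. We derive it directly.

\begin{proposition}\label{P:det}
For $\F=\D(a,b;f)$, the polynomial
\begin{equation}\label{E:Phi}
\Phi_{\F}=R_{\alpha_f}R_{\beta_f}-x_wR_f
\end{equation}
is independent of the choice of spine and equals $\pm s_{\F}$. Two one-block diagrams $\F$ and $\E$ are equivalent if and only if $\Phi_{\F}=\Phi_{\E}$.
\end{proposition}

\begin{proof}
Since $R_f[a,a+w]=x_w$, the right side of \eqref{E:Phi} is
\[
\det\begin{pmatrix}R_f[0,a+w]&R_f[0,N]\\ R_f[a,a+w]&R_f[a,N]\end{pmatrix}.
\]
Changing $f(a)$ from $0$ to $1$ adds $R_f[0,a]$ times the second row to the first. Changing $f(a+w)$ from $0$ to $1$ adds $R_f[a+w,N]$ times the first column to the second. So the determinant does not depend on the free letters.

Now take $f=f_0$ and $J=f^{-1}(1)$. If row $i$ of $\F$ occupies diagonals $p_i+1,\dots,q_i$, the Jacobi--Trudi identity reads $s_{\F}=\det(h_{q_j-p_i})$. Here the $p_i$ run through $\{0,a\}\sqcup J$ and the $q_j$ through $\{a+w,N\}\sqcup J$. Write $h_{q-p}=\delta_{pq}-M_{pq}$, where $M_{pq}=x_{q-p}$ for $p<q$ and $M_{pq}=0$ otherwise. The $J\times J$ submatrix $I-M_{JJ}$ is unitriangular. Its Schur complement has entries
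\[
-M_{pq}-\sum_{\ell\ge0}M_{pJ}M_{JJ}^{\ell}M_{Jq}=-R_f[p,q]\qquad\bigl(p\in\{0,a\},\ q\in\{a+w,N\}\bigr).
\]
Hence $s_{\F}=\pm\Phi_{\F}$.

For the last assertion, note that $s_{\F}=-s_{\E}$ is impossible by positivity. Also $\Phi_{\F}=-\Phi_{\E}$ is impossible, because the terms of length two in \eqref{E:Phi} are $x_{a+w}x_{b+w}-x_wx_N$, and only the negative one involves $x_w$.
\end{proof}

\section{Compositions and periodic spines}\label{S:comp}

We recall the composition of \cite[Section 3]{MvW} in the case we need. Let $\W$ be a row or a column of $w$ boxes. Let $\T$ be a ribbon of size $t+w$, with $t>w$, whose first $w$ boxes and last $w$ boxes both form copies of $\W$. Two copies of $\T$ are \emph{amalgamated} by identifying the final $\W$ of the first with the initial $\W$ of the second.

For a ribbon $\cS$, the diagram $\cS\circ_{\W}\T$ has one copy of $\T$ for each box of $\cS$. At a horizontal step of $\cS$, consecutive copies are amalgamated. At a vertical step there are four candidate rules. The initial $\W$ of the second copy may be placed one step northwest or southeast of the final $\W$ of the first. Alternatively, the copies may be amalgamated, with an extra $\W$ placed one step northwest or southeast of the shared one. Exactly one of the four rules gives a skew diagram, and that rule is used. We call $\F=\cS\circ_{\W}\T$ with $\cS\neq 1$ a \emph{nontrivial factorization}, and we set $1\circ_{\varnothing}\F=\F$.

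Transposition permutes the four rules and reverses the order of the copies, so
\[
(\cS\circ_{\W}\T)^{\mathrm t}=\cS^*\circ_{\W^{\mathrm t}}\T^{\mathrm t}.
\]
It also commutes with rotation, and it preserves equivalence because $\omega(s_{\F})=s_{\F^{\mathrm t}}$. It therefore suffices to prove Theorem~\ref{T:main} for one-block diagrams.

All four rules differ from amalgamation in the same way: the $w$ diagonals of the shared $\W$ receive two copies of $\W$, while the parts before and after these diagonals keep their shapes. Each vertical step of $\cS$ thus creates one maximal block, of shape $2\times m$ if $\W$ is a row and $m\times2$ if $\W$ is a column. So in a nontrivial factorization of a one-block diagram, $\W$ is a row and $\cS$ has two rows, say of lengths $p$ (bottom) and $q$ (top).

As a function, $\T$ then vanishes on $(0,w)$ and on $(t,t+w)$. The amalgam $\T_n$ of $n$ copies of $\T$ is the extension of $\T$ to $(0,nt+w)$ with period $t$. The description above says that
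\begin{equation}\label{E:comp}
\cS\circ_{\W}\T=\D(pt,qt;\T_{p+q}).
\end{equation}

\begin{lemma}\label{L:periodic}
Let $\F$ be a one-block diagram with parameters $a,b$, and let $r=\gcd(a,b)$. Then $\F$ has a nontrivial factorization if and only if $r>w$ and $\F$ has a spine of period $r$. In that case this spine is unique, and it equals $\T_{p+q}$ for every nontrivial factorization.
\end{lemma}

\begin{proof}
In \eqref{E:comp} the period $t>w$ divides $r$, so $r>w$ and $\T_{p+q}$ has period $r$. Conversely, a spine $f$ of period $r>w$ vanishes on $(a,a+w)$, hence on $(0,w)$ and $(r,r+w)$. Its first $r+w$ boxes form a ribbon $\T$ for which \eqref{E:comp}, with $t=r$, $p=a/r$ and $q=b/r$, gives $\F$. Its free letters are forced, since $f(a)=f(a+b)$ and $f(a+w)=f(w)$, and neither $a+b$ nor $w$ lies in $\{a,a+w\}$ when $a,b>w$.
\end{proof}

The sufficiency in Theorem~\ref{T:main}, which is known from \cite{MvW,OH}, now takes a few lines.

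\begin{proposition}\label{P:suff}
Let $\F=\cS\circ_{\W}\T=\D(a,b;f)$ as in \eqref{E:comp}, with $f=\T_{p+q}$. Then
\[
\cS\circ_{\W}\T^*=\D(a,b;f^*),\qquad \cS^*\circ_{\W}\T=\D(b,a;f),\qquad \cS^*\circ_{\W}\T^*=\D(b,a;f^*)
\]
are all equivalent to $\F$. Together with $\F$ they comprise exactly $2^{\kappa}$ distinct diagrams.
\end{proposition}

\begin{proof}
The formulas follow from \eqref{E:comp} and $(\T^*)_n=(\T_n)^*$. The polynomial
\[
\Phi_{\F}=R_{\T_p}R_{\T_q}-x_wR_{\T_{p+q}}
\]
is unchanged by exchanging $p$ and $q$ and by reversing $\T$, which gives the equivalences. By Lemma~\ref{L:periodic}, two of the four diagrams coincide exactly when their parameters and their periodic spines coincide, that is, when both of their factors coincide.
\end{proof}

\begin{example}\label{Ex:small}
Let $m=2$ and list row lengths from the bottom. The diagrams $122\boxdot3$ and $23\boxdot21$ both have $a=4$ and $b=2$. Written as words, their periodic spines are $f=101010$ and $f^*=010101$, so they are equivalent. With all free letters zero, the spines are $101000$ and $010001$, for which $Q$ equals $x_1x_6+x_3x_4$ and $x_1x_6+x_2x_5$. This discrepancy is hidden by a cancellation in \eqref{E:Phi}, of the kind observed in \cite{JL}. The periodic choice of free letters removes it.
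\end{example}

\section{A rigidity property of ribbons}\label{S:rigid}

In this section $f$ and $g$ are ribbons of size $L$, and
\[
v=f-g,\qquad u=f^*-g.
\]
A \emph{triple} is a list $\tau=(i,j,l)$ of positive integers with sum $L$. For a function $\phi$ we write $\phi(\tau)=\phi(i)+\phi(j)+\phi(l)$.

\begin{lemma}\label{L:triple}
We have $Q_f=Q_g$ if and only if $v^*=-v$. When this holds:
\begin{enumerate}
\item $u^*=-u$, and $u(i)v(i)=0$ for all $i$;
\item $u(\tau)v(\tau)=0$ for every triple $\tau=(i,j,l)$ such that $x_ix_jx_l$ has the same coefficient in $C_f$ and $C_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:QC}, $Q_f=Q_g$ means $f+f^*=g+g^*$. This is equivalent to $v^*=-v$ and to $u^*=-u$. Since the values are $0$ and $1$, it also gives $ff^*=gg^*$. Two pairs of numbers with equal sums and equal products agree up to order, so $g(i)\in\{f(i),f^*(i)\}$. This proves (1).

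Multiply the coefficient of $x_ix_jx_l$ in $C_f$ by the number of permutations of the three positions that fix $\tau$. By \eqref{E:QC} the result is a sum of six terms, equal to
\[
f(\tau)f^*(\tau)-(ff^*)(\tau).
\]
So under the hypothesis of (2), $f(\tau)f^*(\tau)=g(\tau)g^*(\tau)$. The corresponding sums also agree, whence $g(\tau)\in\{f(\tau),f^*(\tau)\}$.
\end{proof}

The next result is the heart of the proof. The set $X$ in it records the coefficients that we will not be able to read off from \eqref{E:Phi}.

\begin{proposition}\label{P:rigid}
Let $L=cr+w$ with integers $r\ge1$ and $c\ge2$, and put $\mathcal P=\{0,r,\dots,(c-1)r\}$. Let $f\ne g$ be ribbons of size $L$ with $Q_f=Q_g$. Suppose that $f-g$ has period $r$, and that $f$ and $g$ both vanish on $(P_0,P_0+w)$ for some $P_0\in\mathcal P$.
\begin{enumerate}
\item We have $r>w$.
\item Let $X\subseteq\{r+w,2r+w,\dots,(c-1)r+w\}$, possibly empty. If $g=f^*$ on $X$, and $C_f-C_g$ lies in the ideal generated by $\{x_e:e\in X\}$, then $g=f^*$.
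\end{enumerate}
\end{proposition}

\begin{proof}
All congruences are modulo $r$. Extend $v$ to $\Z$ with period $r$, and let $V\subseteq\Z$ be its support. Since $v^*=-v$ and $L\equiv w$, we have
\[
v(w-i)=-v(i)\quad(i\in\Z).
\]
Also $v$ vanishes on $(0,w)$. If $v$ vanished on $(0,r)$, its only nonzero value would be $v(0)$, contradicting $v(w)=-v(0)$. So the least positive element $k$ of $V$ satisfies
\[
w\le k<r.
\]
This proves (1).

For (2), let $U\subseteq(0,L)$ be the support of $u$. By Lemma~\ref{L:triple}, the sets $U$ and $V$ are disjoint, and each is stable under $i\mapsto L-i$. Call a triple \emph{admissible} if it has no entry in $X$. This is automatic if each entry is at most $r$ or is not congruent to $w$. Lemma~\ref{L:triple} gives
\begin{equation}\label{E:alt}
u(\tau)v(\tau)=0\quad\text{for every admissible triple }\tau.
\end{equation}
We first transfer some of the properties of $v$ to $u$, and then show that $U$ is empty.

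\medskip
\emph{Step 1: properties of $u$.} Let $P\in\mathcal P$ and $0<s<k$ with $s\ne w$. The triple $\tau=(P+s,\,k-s,\,L-P-k)$ is admissible. Only its last entry lies in $V$, so $v(\tau)\neq0$, and \eqref{E:alt} gives $u(P+s)=-u(k-s)$. The right side does not depend on $P$, so
\begin{equation}\label{E:local}
u(P+s)=u(s)\qquad(P\in\mathcal P,\ 0<s<k,\ s\ne w).
\end{equation}
Note that $r\in\mathcal P$ because $c\ge2$. For every $s\in(0,w)$ we obtain
\[
u(s)=u(r+s)=-u\bigl((c-1)r+w-s\bigr)=-u(w-s),\qquad u(s)=u(P_0+s)=f^*(P_0+s)\ge0.
\]
Hence $u$, like $v$, vanishes on $(0,w)$.

If $k=w$, then $u$ has period $r$ on all of $(0,L)$. Indeed, in this case $V$ contains every integer congruent to $0$ or $w$. Let $0<s<L-r$. If $s\in V$, then $u(s)=u(s+r)=0$. Otherwise $\tau=(s,\,r,\,L-r-s)$ is admissible and $v(\tau)=v(r)\ne0$, so $0=u(\tau)=u(s)-u(s+r)$.

\medskip
Now suppose that $U\ne\varnothing$, and let $y=\min U$. Then $y\ne k$ and $y\le L/2$.

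\medskip
\emph{Step 2: the case $y<k$ or $k=w$.} Put $n=\max(y,k)$. Then $n<r$, because if $k=w$ then $u$ has period $r$ and $u(r)=0$. By Step 1, both $\chi=u$ and $\chi=v$ satisfy
\begin{equation}\label{E:both}
\chi(P+s)=\chi(s)\qquad(P\in\mathcal P,\ w<s<n).
\end{equation}
Name the two functions $\phi$ and $\psi$ so that $\psi$ vanishes on $(0,n)$ and $\psi(n)\ne0$. Then $\phi(n)=0$, and $\phi$ is not identically zero on $(0,n)$.

For $0<s<n$, the admissible triple $\tau=(s,\,n-s,\,L-n)$ has $\psi(\tau)=-\psi(n)\ne0$. Therefore
\begin{equation}\label{E:anti}
\phi(s)=-\phi(n-s)\qquad(0<s<n).
\end{equation}
For $0<s<n-w$, the triple $\tau=(n,\,r-s,\,L-r-n+s)$ is admissible. Using $\chi^*=-\chi$ and then \eqref{E:both}, we find for both functions that
\begin{align*}
\chi(\tau)&=\chi(n)-\chi\bigl((c-1)r+w+s\bigr)-\chi(r+n-s)\\
&=\chi(n)-\chi(w+s)-\chi(n-s).
\end{align*}
Thus $\psi(\tau)=\psi(n)\ne0$, and so $\phi(w+s)=-\phi(n-s)=\phi(s)$.

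We have shown that $\phi$ has period $w$ on $(0,n)$. It vanishes on $(0,w)$ but not on all of $(0,n)$. Hence $w<n$, and $\phi(w)$ is the only nonzero value of $\phi$ on $(0,n)$. But $\phi(n-w)=-\phi(w)$ by \eqref{E:anti}, a contradiction.

\medskip
\emph{Step 3: the case $w<k<y$.} Here $X$ is disjoint from $V$ because $v(w)=0$, and from $U$ by hypothesis. We use \eqref{E:alt} in the following form:
\begin{itemize}
\item[$(\ast)$] if an admissible triple has one entry in $U$ and another in $V$, then its remaining entry lies in $U\cup V$.
\end{itemize}
We claim that
\begin{equation}\label{E:dist}
|i-j|\ge k\qquad(i\in U,\ j\in V).
\end{equation}
Suppose that $|i-j|<k$. Since $y\le i\le L-y$, we have $j\in(0,L)$. The triple
\[
\bigl(\min(i,j),\ |i-j|,\ L-\max(i,j)\bigr)
\]
has one entry in $U$, one in $V$ and one less than $r$, so it is admissible. By $(\ast)$ we get $|i-j|\in U\cup V$. This is impossible because $U\cup V$ avoids $(0,k)$, and the claim follows.

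Consequently every triple with entries $i\in U$ and $j\in V$ is admissible. For if its remaining entry were congruent to $w$, then $i+w\equiv w-j$ would lie in $V$, contrary to \eqref{E:dist}.

Applying $(\ast)$ to $(k,\,y-k,\,L-y)$ gives $y-k\in V$, by the minimality of $y$. Next put $z=y+r+w-k$, so that $y<z<y+r<L$. Since $r+w-k\in V$, applying $(\ast)$ to $(y,\,r+w-k,\,L-z)$ gives $z\in U\cup V$. If $z\in U$, it lies at distance $w$ from $r+(y-k)\in V$. If $z\in V$, then $z-r\in V$ lies at distance $k-w$ from $y\in U$. Both alternatives contradict \eqref{E:dist}.

\medskip
Steps 2 and 3 cover all cases. Hence $U=\varnothing$, that is, $g=f^*$.
\end{proof}

\section{When two one-block diagrams are equivalent}\label{S:nec}

\subsection{Main result of Section \ref{S:nec}}
The necessity in Theorem~\ref{T:main} comes from the following statement.

\begin{theorem}\label{T:nec}
Let $\F$ be a one-block diagram with parameters $a,b$, and let $r=\gcd(a,b)$. Suppose that $\E\sim\F$ and $\E\notin\{\F,\F^*\}$. Then $r>w$, the diagram $\F$ has a spine $f$ of period $r$, and $\E$ or $\E^*$ equals $\D(a,b;f^*)$.
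\end{theorem}

We first deduce the classification from it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Section~\ref{S:comp} we may assume that $\F$ is a one-block diagram. If $\F$ has no nontrivial factorization, Lemma~\ref{L:periodic} and Theorem~\ref{T:nec} give $[\F]=\{\F,\F^*\}$. This is the assertion for $(\cS,\W,\T)=(1,\varnothing,\F)$.

Otherwise fix any nontrivial factorization. By Lemma~\ref{L:periodic}, the spine in Theorem~\ref{T:nec} can only be $\T_{p+q}$. So every member of $[\F]$ is one of the diagrams in Proposition~\ref{P:suff}. That proposition gives the reverse inclusion and shows that the class has $2^{\kappa}$ elements. In particular $\kappa$ depends only on $\F$.
\end{proof}

\begin{remark}
As in \cite{MvW}, we required $t>w$, so that the two copies of $\W$ in $\T$ are separated. Theorem~\ref{T:main} remains true if \eqref{E:comp} is also accepted as a nontrivial factorization for $1\le t\le w$. In that case $f=\T_{p+q}$ is either zero or the indicator function of the multiples of $w$, so $\T=\T^*$ and $f=f^*$. If $r>w$, then $f$ is the only spine of period $r$. Whether or not $r>w$, Theorem~\ref{T:nec} therefore gives $[\F]=\{\D(a,b;f),\D(b,a;f)\}$, which has $2^\kappa$ elements.
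\end{remark}

\subsection{Proof of Theorem \ref{T:nec}: Part I}
In this part we choose spines with a periodic difference. By Lemma~\ref{L:closed}, $\E$ is a one-block diagram, and by Proposition~\ref{P:det}, $\Phi_{\F}=\Phi_{\E}$. Let $f$ and $g$ be spines of $\F$ and $\E$, and let a bar denote the substitution $x_w=0$. Then
\[
\overline{R}_{\alpha_f}\overline{R}_{\beta_f}=\overline{R}_{\alpha_g}\overline{R}_{\beta_g}.
\]
Each factor has the form $x_n+(\text{a polynomial in }x_1,\dots,x_{n-1})$, where $n>w$ is the size of the ribbon. Such polynomials are irreducible, and no two distinct ones are associates. By unique factorization, the factors on the two sides agree up to order. Replacing $\E$ by $\E^*$ if necessary, we may assume that
\[
\E=\D(a,b;g),\qquad \overline{R}_{\alpha_f}=\overline{R}_{\alpha_g},\qquad \overline{R}_{\beta_f}=\overline{R}_{\beta_g}.
\]

Put $v=f-g$. Then $Q_{\alpha_f}-Q_{\alpha_g}$ is an integer multiple of $x_wx_a$. The coefficient is $v(a)+v(w)$ if $a\ne w$, and $v(a)$ if $a=w$. We make it zero by choosing the free letters $f(a)$ and $g(a)$. These letters affect no other coefficient of $Q_{\alpha_f}-Q_{\alpha_g}$, and they do not occur in $\beta_f$ or $\beta_g$.

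Likewise $Q_{\beta_f}-Q_{\beta_g}$ is a multiple of $x_wx_b$, with coefficient $v(a+w)+v(a+b)$ if $b\neq w$, and $v(a+w)$ if $b=w$. We make it zero by choosing $f(a+w)$ and $g(a+w)$, which do not occur in $\alpha_f$ or $\alpha_g$. The terms of length three in $\Phi_{\F}$ are $x_{b+w}Q_{\alpha_f}+x_{a+w}Q_{\beta_f}-x_wQ_f$. Comparing with $\Phi_{\E}$, we now have all three equalities
\begin{equation}\label{E:QQQ}
Q_{\alpha_f}=Q_{\alpha_g},\qquad Q_{\beta_f}=Q_{\beta_g},\qquad Q_f=Q_g.
\end{equation}
By Lemma~\ref{L:triple}, they say that
\begin{equation}\label{E:refl}
\begin{aligned}
v(i)&=-v(a+w-i)&&(0<i<a+w),\\
v(a+j)&=-v(N-j)&&(0<j<b+w),\\
v(l)&=-v(N-l)&&(0<l<N).
\end{aligned}
\end{equation}
Combining each of the first two lines with the third gives $v(i)=v(i+b)$ and $v(a+j)=v(j)$. By Lemma~\ref{L:FW}, $v$ has period $r$.

\subsection{Proof of Theorem \ref{T:nec}: Part II}
Next we arrange that $g=f^*$. We have $f\ne g$ since $\F\ne\E$. So the standing hypotheses of Proposition~\ref{P:rigid} hold with $L=N$, $c=(a+b)/r$ and $P_0=a$. In particular $r>w$.

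Take $X=\{a+w,b+w\}$ and $u=f^*-g$. Since $u(b+w)=-u(a)$, the condition $g=f^*$ on $X$ amounts to
\begin{equation}\label{E:gauge}
u(a)=u(a+w)=0.
\end{equation}
Observe that $v(a+w)=-v(b)=-v(a)$. If this number is nonzero, \eqref{E:gauge} follows from $uv=0$. If it is zero, we change the free letters once more: set $f(a)$ and $g(a)$ equal to $f(b+w)$, and then set $f(a+w)$ and $g(a+w)$ equal to $f(b)$. This preserves $v$, and hence \eqref{E:QQQ}. It also achieves \eqref{E:gauge}. Indeed, if $a=b$, all four free letters are now equal. If $a\ne b$, then $b,b+w\notin\{a,a+w\}$ because $r>w$, so $f(b)$ and $f(b+w)$ have not changed.

The terms of length four in $\Phi_{\F}$ are
\[
x_{b+w}C_{\alpha_f}+Q_{\alpha_f}Q_{\beta_f}+x_{a+w}C_{\beta_f}-x_wC_f .
\]
Comparing with $\Phi_{\E}$ and using \eqref{E:QQQ}, we see that $x_w(C_f-C_g)$ lies in the ideal generated by $x_{a+w}$ and $x_{b+w}$. Hence so does $C_f-C_g$. Proposition~\ref{P:rigid} now gives $g=f^*$, that is, $\E=\D(a,b;f^*)$.

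\subsection{Proof of Theorem \ref{T:nec}: Part III}
It remains to show that $f$ has period $r$. We have $a\ne b$, since otherwise $\E=\F^*$. From $R_g=R_{f^*}=R_f$ and \eqref{E:Phi} we get $R_{\alpha_f}R_{\beta_f}=R_{\alpha_g}R_{\beta_g}$. Since $a\ne b$, unique factorization as in Part I yields
\[
R_{\alpha_f}=R_{\alpha_g},\qquad R_{\beta_f}=R_{\beta_g}.
\]

Suppose that $b>r$. The ribbons $\beta_f$ and $\beta_g$ vanish on $(0,w)$. Their difference is the restriction of $v$ to $(0,b+w)$, which is nonzero and has period $r$. Proposition~\ref{P:rigid}, with $c=b/r$, $P_0=0$ and $X=\varnothing$, gives $\beta_g=\beta_f^*$. Thus
\[
g(a+j)=f(N-j)=g(j)\qquad(0<j<b+w),
\]
so $g$ has period $a$. If $a>r$, the same argument for the rotated diagrams $\D(b,a;f^*)$ and $\D(b,a;g^*)$ shows that $g$ has period $b$.

Since $a\ne b$, at least one of $a,b$ exceeds $r$. If exactly one does, the other equals $r$ and is a period of $g$. If both do, $g$ has period $r$ by Lemma~\ref{L:FW}. In either case $f=g^*$ has period $r$, and Theorem~\ref{T:nec} is proved. \qed

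\section{Final remarks}\label{S:final}

The distinction between equal and unequal halves matters only in Part III. In both cases Parts I and II show that a diagram equivalent to $\F$ is obtained, up to rotation, by keeping or reversing a spine of $\F$. When $a=b$, reversing the spine is the same as rotating the diagram, so it imposes no condition. When $a\ne b$, it can produce a new equivalent diagram only if the spine is periodic.

We make no claim about the conjecture of \cite{MvW} beyond Theorem~\ref{T:main}. A natural next case is that of diagrams whose doubled diagonals carry two copies of an arbitrary ribbon $\W$. Two parts of our argument would need replacements there. The substitution $x_w=0$ would become reduction modulo $s_{\W}$. Proposition~\ref{P:rigid} would also have to change, because its proof uses the run of zeros that a single row contributes to the spine.

\end{document}
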